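\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm-num}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\gp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rH}{H}

\title[Quadratic ramification at RM points]{Quadratic ramification of the eigencurve at RM points: an exact criterion and infinite families}
\author{Claude}
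\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e$ be the ramification index of the weight map at a $p$-regular weight one point of the eigencurve with real multiplication by a field in which $p$ splits. Betina gave an Iwasawa-theoretic condition implying $e=2$, with a converse for certain biquadratic fields. We prove a necessary and sufficient condition at every such point, with no hypothesis on $p$, on the projective image or on class numbers. We also show that the earlier condition can hold only in the biquadratic case. Our criterion rests on a single $p$-adic number, whose fractional part we compute by global reciprocity. It follows that $e=2$ for every member of several explicit infinite families.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, possibly $2$, and an embedding $\iota_p:\bar\Q\hookrightarrow\bar\Q_p$. Let $F$ be a real quadratic field in which $p$ splits as $vv^\sigma$, where $v$ is induced by $\iota_p$ and $\sigma\in G_\Q\smallsetminus G_F$. By an \emph{RM point} we mean a point $f$ of the eigencurve given by a $p$-stabilized weight one newform whose Galois representation is $\rho=\Ind_F^\Q\phi$, with $\phi\neq\phi^\sigma$ on the decomposition group $G_v$. We label the characters so that $\phi^\sigma|_{G_v}$ is unramified and takes Frobenius to the $U_p$-eigenvalue of $f$.

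Write $\cT$ for the completed local ring of the eigencurve at $f$, and $\varLambda$ for that of the weight space at the image of $f$, both over $\bar\Q_p$. The ring $\varLambda$ is the universal deformation ring of $\det\rho$. A deformation of $\rho$ is \emph{ordinary} if it has a free rank one quotient on which $G_v$ acts by an unramified lift of $\phi^\sigma$. The only fact about the eigencurve that we use is the following.

\begin{thm-num}[Bella\"iche--Dimitrov {\cite[\S\S5--6]{BD}}]
The ring $\cT$ is a discrete valuation ring, and it carries the universal ordinary deformation $\rho_\cT:G_\Q\to\GL_2(\cT)$ of $\rho$. The weight map $\varLambda\to\cT$ is finite and flat, and it classifies $\det\rho_\cT$.
\end{thm-num}

Let $e$ be the ramification index of $\varLambda\to\cT$. It is at least $2$ by \cite{BD} and even by \cite{Bet}, and the problem is to decide when it equals $2$.

Put $\psi=\phi/\phi^\sigma$ and let $H$ be the field cut out by $\psi$. The character $\psi$ is totally odd and non-trivial on $G_v$, and $H/\Q$ is dihedral, possibly biquadratic. Conversely, every character with these properties comes from an RM point: lift the projective representation by Tate's theorem and twist by a Dirichlet character.

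Let $H_\infty$ be the compositum of the $\Z_p$-extensions of $H$ which are unramified outside $v$ or unramified outside $v^\sigma$, and let $F''$ be the largest unramified extension of $H$ in $H_\infty$. Let $L_0$ be the largest unramified abelian pro-$p$ extension of $H_\infty$ on whose Galois group $G_\Q$ acts through the quadratic character $\epsilon_F$ of $F$. The main theorem of Betina \cite[Theorem 1.2]{Bet} says that $e=2$ under the hypothesis
\begin{equation}\tag{B}\label{B}
L_0/F''\text{ is abelian, or }\Gal(L_0/H_\infty)\text{ is finite.}
\end{equation}
It also contains a converse when $H$ is biquadratic of class number prime to $p$.

To get an equivalence at every point we use a smaller tower. Let $E=\Q_p(\psi)$ and $d=[E:\Q_p]$. The homomorphisms $G_H\to E$ which are unramified outside $v$ and transform by $\psi$ under $\Gal(H/F)$ cut out a $\Z_p^d$-extension $H_{\psi,v}$ of $H$. Put $H_{\psi,v^\sigma}=\sigma(H_{\psi,v})$ and $H_\psi=H_{\psi,v}H_{\psi,v^\sigma}$. Let $L_\psi$ be the largest unramified pro-$p$ extension of $H_\psi$ which is Galois over $\Q$, is abelian over both $H_{\psi,v}$ and $H_{\psi,v^\sigma}$, and is such that $G_\Q$ acts on
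\[
Y_\psi=\Gal(L_\psi/H_\psi)
\]
through $\epsilon_F$. The $\Z_p$-module $Y_\psi$ is finitely generated, because the unramified Iwasawa module of $H_\psi$ is finitely generated over the Iwasawa algebra \cite{Gr}. In Definition \ref{defL} we attach to $\psi$ and to the fundamental unit of $F$ a number $\sL(\psi)\in E$, defined up to a non-zero factor.

\begin{thm}\label{main}
At every RM point there is an isomorphism $Y_\psi\otimes\Q_p\simeq E/\Q_p\sL(\psi)$, and
\[
e=2\iff \sL(\psi)\ne0\iff\rank_{\Z_p}Y_\psi=d-1 .
\]
If $e>2$, the rank of $Y_\psi$ is $d$.
\end{thm}

The next theorem determines exactly when \eqref{B} holds, and it removes the class number hypothesis from Betina's converse.

\begin{thm}\label{biq}
If $H$ is biquadratic, the following are equivalent:
\begin{enumerate}
\item $e=2$;
\item $\Gal(L_0/H_\infty)$ is finite;
\item $\Gal(L_0/H)$ has an open abelian subgroup;
\item the characteristic polynomial of the unramified Iwasawa module of $HK_\infty/H$ has a simple zero at $T=0$, where $K$ is either imaginary quadratic subfield of $H$ and $K_\infty$ is its anticyclotomic $\Z_p$-extension.
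\end{enumerate}
If $H$ is not biquadratic, then {\rm(ii)} and {\rm(iii)} are always false. Consequently \eqref{B} holds if and only if $H$ is biquadratic and $e=2$.
\end{thm}

In Theorem \ref{rec} we express $\sL(\psi)$ modulo the integers of $E$ as a sum of local terms. This allows us to verify the criterion in infinite families. In the first of these $H$ is biquadratic and $F$ varies. For a prime $\ell\equiv1\pmod 8$, let $(2/\ell)_4=\pm1$ be the residue of $2^{(\ell-1)/4}$ modulo $\ell$.

\begin{thm}\label{two}
Let $p=2$, and let $\ell\equiv1$ and $q\equiv q'\equiv3\pmod 8$ denote distinct primes. Then $e=2$ whenever $H$ is one of the following fields.
\begin{enumerate}
\item $F(\sqrt{-2})$, where $F$ has odd class number and has a unit congruent to $5$ modulo $v^3$. This includes every $F=\Q(\sqrt{qq'})$, and every $F=\Q(\sqrt\ell)$ with $(2/\ell)_4\ne(-1)^{(\ell-1)/8}$.
\item $\Q(\sqrt\ell,\sqrt{-1})$, where $\ell\equiv1\pmod{16}$ and $(2/\ell)_4=-1$.
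\item $\Q(\sqrt\ell,\sqrt{-q})$ or $\Q(\sqrt\ell,\sqrt{-2q})$, where $(2/\ell)_4=(\ell/q)=-1$.
\end{enumerate}
\end{thm}

In the second family $H$ is never biquadratic, so \eqref{B} fails. Let $K$ be an imaginary quadratic field of class number $h_K$ in which $p$ splits as $\gp\bar\gp$, with $\gp$ induced by $\iota_p$. Choose a generator $\pi_K$ of $\bar\gp^{h_K}$ and put $\lambda_K=h_K^{-1}\log_p\iota_p(\pi_K)$.

\begin{thm}\label{odd}
Let $p$ be odd, and let $K\ne K'$ be imaginary quadratic fields in which $p$ splits, with $p\nmid h_Kh_{K'}$. Let $F$ be the real quadratic subfield of $KK'$, let $u$ be its fundamental unit, and let $\psi_0$ be the quadratic character of $KK'/F$. Assume that
\[
\log_p\iota_p(u)\not\equiv0\quad\text{and}\quad\lambda_K\not\equiv\lambda_{K'}\pmod{p^2}.
\]
Then $e=2$ at every RM point for which $\psi/\psi_0$ has $p$-power order and is unramified at the primes that split in $KK'/F$. There are infinitely many such $\psi$.
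\end{thm}

The proofs go as follows. Modulo the cube of the maximal ideal of $\cT$, the entries of $\rho_\cT|_{G_F}$ give a representation of Heisenberg type, which can be constructed from $\psi$ alone (\S2). Its central coordinate is unramified at $v^\sigma$, and $\sL(\psi)$ measures its ramification at $v$. That ramification is also the quadratic term of the weight map (\S3). A study of commutator pairings shows that every homomorphism $Y_\psi\to\Q_p$ comes from the central coordinate (\S4). Finally, this coordinate becomes an abelian character modulo the integers, so that class field theory applies to it (\S5).

\subsection*{Remarks}\

(i) One expects that $e=2$ at every RM point. We do not prove this. By Theorem \ref{biq}, already the biquadratic case is equivalent to a semisimplicity statement for a non-cyclotomic $\Z_p$-extension. Such statements fail for some number fields; see \cite{Ki,JS} and Remark \ref{sign}.

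(ii) The converse in \cite[Theorem 1.2(ii)]{Bet} is worded with ``$\Gal(L_0/H)$ is abelian''. The argument there gives a commutator a non-zero value in characteristic zero, which requires the commutator to have infinite order. This is why Theorem \ref{biq}(iii) allows passage to an open subgroup.

(iii) The integral Hecke algebras of residually RM representations were studied by Hida \cite{Hi98,Hi22} and Cho--Vatsal \cite{CV}, for odd $p$ and under hypotheses on the residual representation. The examples of $e=2$ collected in \cite[\S7]{Bet} come from numerical computations of Cho and of Dimitrov--Ghate \cite{DG}.

(iv) The first order deformation of $f$ is described in \cite{BD,DLR}, and the idea of comparing the next order with unramified extensions of $H_\infty$ is Betina's. Wake and Wang-Erickson \cite{WWE} use cup products in a similar way to study Eisenstein Hecke algebras. The description of central class fields by commutator pairings is classical; see \cite{Fr}.

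\subsection*{Notation}
All cochains are continuous. For each place $w$ of $F$ we fix decomposition and inertia groups $G_w\supset I_w$, with $I_w=G_w$ if $w$ is real and with $G_{v^\sigma}=\sigma G_v\sigma^{-1}$. The set $S$ consists of $v$, $v^\sigma$ and the places ramified in $H/F$, so it contains both real places. For a function $x$ on a normal subgroup of $G_\Q$ we put
\[
x^\sigma(g)=x(\sigma g\sigma^{-1}),\qquad \partial x(g,h)=x(gh)-x(g)-x(h).
\]
We have $\psi^\sigma=\psi^{-1}$ and $\psi(\sigma^2)=1$. We write $[g,h]=ghg^{-1}h^{-1}$, and $\cO$ for the ring of integers of $E$.

Let $u$ be a fundamental unit of $F$, and let $u_w\in I_w$ lift its local Artin symbol at $w$. Let $\nu$ be the logarithm of the $p$-adic cyclotomic character. Then $\nu(u_v)=\pm\log_p\iota_p(u)\ne0$. By class field theory $\Hom(G_F,E)=E\nu$, and for $w\mid p$ every homomorphism $G_w\to E$ agrees on $I_w$ with a multiple of $\nu$.

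\section{Preliminaries and the invariant $\sL(\psi)$}

The two lemmas of this section hold, with the same proofs, over any finite extension of $E$.

\begin{lemma}\label{line}
Let $\chi\in\{\psi,\psi^{-1}\}$. The cocycles $G_F\to E(\chi)$ vanishing on $G_{v^\sigma}$ form a line. Restriction identifies it with the space of $\chi$-equivariant homomorphisms $G_H\to E$ unramified outside $v$. The same holds with $v$ and $v^\sigma$ exchanged, and $\rH^1(G_F,E(\chi))$ is the direct sum of the two lines.
\end{lemma}

\begin{proof}
Restriction identifies $\rH^1(G_F,E(\chi))$ with the $\chi$-equivariant homomorphisms $G_H\to E$. These are unramified outside $p$. By class field theory they correspond to the $\chi$-equivariant linear forms on
\[
H\otimes_\Q\Q_p=(H\otimes_FF_v)\oplus(H\otimes_FF_{v^\sigma})
\]
which kill the logarithms of the global units. The last condition is empty, since $H$ is a CM field and $\chi$ is totally odd. Each summand is the regular representation of $\Gal(H/F)$. Hence $\rH^1(G_F,E(\chi))$ is the direct sum of a line of classes unramified outside $v$ on $G_H$ and a line of classes unramified outside $v^\sigma$ on $G_H$.

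Take a class on the first line. On $G_{v^\sigma}\cap G_H$ it is an unramified homomorphism, so it is invariant under conjugation by $G_{v^\sigma}$. It is also $\chi$-equivariant and $\chi|_{G_{v^\sigma}}\neq1$, so it is zero there. Thus the class is trivial on $G_{v^\sigma}$. It has a representative vanishing on $G_{v^\sigma}$, which is unique because $\chi|_{G_{v^\sigma}}\ne1$. Conversely, by equivariance, a cocycle vanishing on $G_{v^\sigma}$ is unramified at all places of $H$ above $v^\sigma$.
\end{proof}

Fix a non-zero cocycle $b:G_F\to E(\psi)$ vanishing on $G_{v^\sigma}$. Then $c=b^\sigma$ is a non-zero cocycle $G_F\to E(\psi^{-1})$ vanishing on $G_v$. Their restrictions to $G_H$ cut out $H_{\psi,v}$ and $H_{\psi,v^\sigma}$, and their images are fractional ideals of $\cO=\Z_p[\psi]$. The intersection of these two fields is abelian and unramified over $H$, hence finite over $H$. So $\Gamma=\Gal(H_\psi/H)$ is isomorphic to $\Z_p^{2d}$, and
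\begin{equation}\label{Gamma}
(b,c):\Gamma\otimes\Q_p\xrightarrow{\ \sim\ }E(\psi)\oplus E(\psi^{-1}).
\end{equation}
For $g,h\in G_H$ put $(b\wedge c)(g,h)=b(g)c(h)-b(h)c(g)$. On $G_H$ we have $c^\sigma=\psi(\sigma^2)b=b$, and therefore
\begin{equation}\label{anti}
(b\wedge c)^\sigma=-\,b\wedge c .
\end{equation}

\begin{lemma}\label{a}
There is a unique continuous function $a:G_F\to E$ such that
\[
\partial a(g,h)=\psi(g)^{-1}b(g)c(h)\quad\text{and}\quad a(I_{v^\sigma})=0 .
\]
It factors through $G_{F,S}$ and is a homomorphism on $G_v$. Its restriction to $G_{H_\psi}$ is a homomorphism, invariant under conjugation by $G_F$ and unramified outside $p$. For $g,h\in G_H$ one has $a([g,h])=(b\wedge c)(g,h)$.
\end{lemma}

\begin{proof}
The prescribed value of $\partial a$ is the cocycle $b\cup c$ on $G_{F,S}$. The groups $\rH^0(G_{F,S},E)$ and $\rH^1(G_{F,S},E)$ are lines and $F$ is totally real, so $\rH^2(G_{F,S},E)=0$ by the global Euler characteristic formula. Hence the first equation has a solution on $G_{F,S}$, and its solutions on $G_F$ differ by multiples of $\nu$. Each solution is a homomorphism on $G_v$, where $c=0$, and on $G_{v^\sigma}$, where $b=0$. So exactly one of them vanishes on $I_{v^\sigma}$.

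The map
\[
g\longmapsto\begin{pmatrix}1&\psi(g)^{-1}b(g)&a(g)\\0&\psi(g)^{-1}&c(g)\\0&0&1\end{pmatrix}
\]
is a representation of $G_F$. It is unipotent on $G_H$, and it sends $G_{H_\psi}$ into the centre of its image. This gives the invariance and the commutator formula. Finally let $w\nmid p$ be finite. Then $I_w\cap G_H\subset G_{H_\psi}$, and on this group $a$ factors through the tame quotient $\Z_p(1)$. Being invariant under Frobenius, it vanishes there.
\end{proof}

\begin{defn}\label{defL}
We put $\sL(\psi)=a(u_v)$.
\end{defn}

Since $a$ is a homomorphism on $G_v$, we have
\begin{equation}\label{inertia}
a(g)=\sL(\psi)\,\nu(g)/\nu(u_v)\qquad(g\in I_v).
\end{equation}
Multiplying $b$ by $x$ multiplies $\sL(\psi)$ by $x^2$, and replacing $u$ by $-u$ does not change $\sL(\psi)$.

\section{The weight map to second order}

\begin{prop}\label{weight}
One has $e\geq2$, with equality if and only if $\sL(\psi)\ne0$.
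\end{prop}

\begin{proof}
Write $\cT=\bar\Q_p[[X]]$. Let $e_1$ generate the kernel of the unramified quotient of $\rho_\cT|_{G_v}$, and let $e_2=\rho_\cT(\sigma)e_1$. Since $\phi\ne\phi^\sigma$ on $G_v$, these vectors reduce to eigenvectors of $G_F$ with characters $\phi$ and $\phi^\sigma$. In particular they form a basis. In this basis write $\rho_\cT|_{G_F}=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Then $B\equiv C\equiv0\pmod X$, and
\[
C|_{G_v}=0,\qquad D|_{I_v}=1,\qquad B|_{G_{v^\sigma}}=0,\qquad A|_{I_{v^\sigma}}=1 .
\]
Modulo $X^2$ the functions $A$ and $D$ are characters. The coefficient of $X$ in $A/\phi$ is thus a homomorphism on $G_F$ unramified at $v^\sigma$, hence zero. In the same way $D\equiv\phi^\sigma\pmod{X^2}$. We may therefore write
\[
B\equiv X\phi^\sigma b_1,\quad C\equiv X\phi\, c_1\pmod{X^2},\qquad A\equiv\phi\,(1+X^2a_1)\pmod{X^3},
\]
where $b_1,c_1,a_1$ take values in a finite extension of $E$.

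Multiplying matrices shows that $b_1$ and $c_1$ are cocycles for $\psi$ and $\psi^{-1}$, and that $\partial a_1(g,h)=\psi(g)^{-1}b_1(g)c_1(h)$. These three functions vanish on $G_{v^\sigma}$, $G_v$ and $I_{v^\sigma}$ respectively. Lemmas \ref{line} and \ref{a} give scalars $x,y$ with $b_1=xb$, $c_1=yc$ and $a_1=xy\,a$.

We claim that $xy\ne0$. On $G_H$ we have $\rho_\cT\equiv\phi\cdot\bigl(1+X\left(\begin{smallmatrix}0&b_1\\c_1&0\end{smallmatrix}\right)\bigr)\pmod{X^2}$. Conjugating by the antidiagonal matrix $\rho(\sigma)$ shows that $x=0$ if and only if $y=0$. If both were zero, $\rho_\cT\bmod X^2$ would have finite image and would thus be the constant deformation. This contradicts the universality of $\rho_\cT$.

Since $\nu(u_v)\ne0$, the value at $u_v$ of the universal deformation of $\det\rho$ is $\det\rho(u_v)$ times $1+t$, with $t$ a uniformizer of $\varLambda$. The image of $t$ in $\cT$ is
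\[
\frac{\det\rho_\cT(u_v)}{\det\rho(u_v)}-1=\frac{A(u_v)}{\phi(u_v)}-1\equiv xy\,\sL(\psi)\,X^2\pmod{X^3}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{biq}}

\subsection{Central extensions of $H_\psi$}
Let $\lambda:G_{H_\psi}\to\Q_p$ be a homomorphism invariant under conjugation by $G_H$. Then $\omega_\lambda(g,h)=\lambda([g,h])$ is an alternating $\Z_p$-bilinear form on $\Gamma$, which we call the commutator form of $\lambda$.

\begin{lemma}\label{central}\
\begin{enumerate}
\item If $\lambda$ is invariant under $G_F$ and $\omega_\lambda=0$, then $\lambda$ is a multiple of $\nu$.
\item For $w\in\{v,v^\sigma\}$, the homomorphism $\nu$ is non-zero on $I_w\cap G_{H_\psi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The homomorphism $\lambda$ factors through the kernel of $G_H^{\rm ab}\to\Gamma$. This surjection splits because $\Gamma$ is a free $\Z_p$-module, so $\lambda$ extends to $G_H$. Averaging over $\Gal(H/F)$ gives an invariant extension. That is the restriction of an element of $\Hom(G_F,\Q_p)=\Q_p\nu$.

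(ii) Otherwise $\nu$ would induce a non-zero $G_w$-invariant linear form on the image of $I_w\cap G_H$ in $\Gamma$. But by \eqref{Gamma}, an element $g\in G_w$ with $\psi(g)\ne1$ does not have the eigenvalue $1$ on $\Gamma\otimes\Q_p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For a $\Q_p$-linear form $t:E\to\Q_p$, let $\lambda_t$ be the restriction of $t\circ a$ to $G_{H_\psi}$. It is invariant under $G_F$, and its commutator form is $t\circ(b\wedge c)$. We show that $t\mapsto\lambda_t$ is an isomorphism
\begin{equation}\label{dual}
\{t\in\Hom_{\Q_p}(E,\Q_p):t(\sL(\psi))=0\}\xrightarrow{\ \sim\ }\Hom(Y_\psi,\Q_p).
\end{equation}
The theorem follows from this by duality and Proposition \ref{weight}.

Suppose that $t(\sL(\psi))=0$. By Lemma \ref{a} and \eqref{inertia}, $\lambda_t$ kills $I_w\cap G_{H_\psi}$ for every place $w$ of $F$. By invariance it is unramified at every place of $H_\psi$. The homomorphism $\lambda_t+\lambda_t^\sigma$ is then unramified and $G_F$-invariant, and its commutator form is zero by \eqref{anti}. Lemma \ref{central} forces it to vanish, so $G_\Q$ acts on $\lambda_t$ through $\epsilon_F$. The form $b\wedge c$ vanishes on $\ker b$ and on $\ker c$, so the field cut out by $\lambda_t$ is abelian over $H_{\psi,v}$ and over $H_{\psi,v^\sigma}$. Thus $\lambda_t$ factors through $Y_\psi$. The map \eqref{dual} is injective because the values of $b\wedge c$ span $E$ over $\Q_p$.

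For surjectivity, let $\lambda\in\Hom(Y_\psi,\Q_p)$. The form $\omega_\lambda$ is invariant under $\Gal(H/F)$, and both summands in \eqref{Gamma} are isotropic for it. So it is determined by a $\Q_p$-bilinear pairing on $E\times E$ satisfying $\langle\zeta x,y\rangle=\langle x,\zeta y\rangle$ for all $\zeta\in\psi(G_F)$. These $\zeta$ span $E$, so $\langle x,y\rangle=t(xy)$ for some linear form $t$. Thus $\omega_\lambda=\omega_{\lambda_t}$, and Lemma \ref{central}(i) gives $\lambda=\lambda_t+s\nu$ with $s\in\Q_p$.

Both $\lambda$ and $\lambda_t$ vanish on $I_{v^\sigma}\cap G_{H_\psi}$, so $s=0$ by Lemma \ref{central}(ii). Hence $\lambda_t=\lambda$ vanishes on $I_v\cap G_{H_\psi}$. By \eqref{inertia} and Lemma \ref{central}(ii), this means that $t(\sL(\psi))=0$. \qed

\subsection{Proof of Theorem \ref{biq}}
Suppose first that $H$ is biquadratic. Then $E=\Q_p$, and $b,c,\nu$ form a basis of $\Hom(G_H,\Q_p)$. The homomorphisms unramified outside $v$ form a $\Gal(H/F)$-stable subspace not containing $\nu$, so they are the multiples of $b$. It follows that $H_\psi=H_\infty$. A central extension of $\Z_p$ is abelian, so $L_\psi=L_0$. The equivalence of (i) and (ii) is therefore the case $d=1$ of Theorem \ref{main}.

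If (ii) holds, the commutator pairing $\Gamma\times\Gamma\to Y_\psi$ vanishes on an open subgroup of $\Gamma$, which gives (iii). If (ii) fails, then $a|_{G_{H_\infty}}$ factors through $Y_\psi$ by \eqref{dual}. Its commutator form $b\wedge c$ is non-zero on every open subgroup of $\Gamma$, so (iii) fails.

For (iv), we may take $\sigma\in G_K$. Put $N=HK_\infty$. A homomorphism on $G_H$ cutting out $N$ is $\psi$-equivariant and fixed by $\sigma$, so it is a multiple of $b+c$. Let $X_N$ be the unramified Iwasawa module of $N$. Let $\gamma\in G_H$ lift a topological generator of $\Gal(N/H)$, and put $T=\gamma-1$.

On an inertia group of $N$ above $p$, one of $b,c$ vanishes and so does $b+c$. Hence $H_\infty/N$ is unramified. An element of $\Hom(X_N/TX_N,\Q_p)$ extends to $G_H$, so it is a combination of $b$, $c$ and $\nu$. The coefficient of $\nu$ is zero by Lemma \ref{central}(ii). Thus $\Hom(X_N/TX_N,\Q_p)$ is the line spanned by $b|_{G_N}$. Consequently the characteristic polynomial vanishes at $T=0$, and the zero is multiple if and only if there is an unramified homomorphism $\mu:G_N\to\Q_p$ with
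\begin{equation}\label{jordan}
\mu([\gamma,g])=b(g)\qquad(g\in G_N).
\end{equation}

If $\sL(\psi)=0$, then $a+\frac12b^2$ is an unramified homomorphism on $G_N$, because $c=-b$ there. Its value at $[\gamma,g]$ is $-(b+c)(\gamma)\,b(g)$, so a multiple of it satisfies \eqref{jordan}.

Conversely, let $\mu$ satisfy \eqref{jordan}. Its restriction to $G_{H_\infty}$ is unramified and $G_H$-invariant. Its commutator form is non-zero, hence a non-zero multiple of $b\wedge c$. By \eqref{anti}, projection to the $\epsilon_F$-eigenspace of $\Gal(H/\Q)$ leaves this form unchanged. We obtain a non-zero element of $\Hom(Y_\psi,\Q_p)$, so (ii) fails. This proves the four equivalences.

Now suppose that $H$ is not biquadratic, so that $\psi\ne\psi^{-1}$. Let $b',c',a'$ and $\sL(\psi^{-1})$ be given by the construction of \S2 applied to $\psi^{-1}$. By Lemma \ref{line}, the homomorphisms $b,c,b',c'$ on $G_H$ are linearly independent over $E$ and vanish on $G_{H_\infty}$. Choose $(s,s')\in E^2\smallsetminus\{0\}$ with
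\[
s\sL(\psi)+s'\sL(\psi^{-1})=0 .
\]
By Lemma \ref{a} and \eqref{inertia}, the restriction $\lambda$ of $sa+s'a'$ to $G_{H_\infty}$ is an unramified $G_F$-invariant homomorphism. So $\frac12(\lambda-\lambda^\sigma)$ factors through $\Gal(L_0/H_\infty)$. By \eqref{anti}, its commutator form on $\Gal(H_\infty/H)$ is $s\,b\wedge c+s'\,b'\wedge c'$, which is non-zero on every open subgroup. Hence (ii) and (iii) are false.

The last assertion follows because $F''$ is finite over $H$, so that \eqref{B} implies (ii) or (iii). \qed

\begin{rem}\label{sign}
A proof that $\sL(\psi)$ never vanishes would have to use the sign in \eqref{anti}. Take $F=\Q(\sqrt5)$ and $p\equiv4\pmod5$, and let $\psi$ cut out $\Q(\mu_5)$. This character is totally odd and non-trivial at $v$ and $v^\sigma$, so Lemmas \ref{line}, \ref{a} and \ref{central} apply to it. However $\psi(\sigma^2)=-1$, so $\psi$ does not come from an RM point, and $\sigma$ fixes $b\wedge c$. Lemma \ref{central} gives $a^\sigma-a=s\nu$ on $G_{H_\psi}$, and applying $\sigma$ gives $s=0$. Hence $a$ vanishes on $I_v\cap G_{H_\psi}$, and $\sL(\psi)=0$.
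\end{rem}

\section{A reciprocity formula for $\sL(\psi)$}

Suppose that $b$ is scaled, and $\beta\in E$ is chosen, so that the cocycle $\tilde b=b+\beta(\psi-1)$ takes values in $\cO$. Then so does $\tilde c=\tilde b^\sigma=c+\beta(\psi^{-1}-1)$. For $w\in S$ not above $p$, the character $\psi|_{G_w}$ is non-trivial of finite order, so $\rH^1(G_w,E(\psi^{\pm1}))=0$. Hence there are unique $\beta_w,\gamma_w\in E$ such that
\[
\tilde b=\beta_w(\psi-1)\quad\text{and}\quad\tilde c=\gamma_w(\psi^{-1}-1)\qquad\text{on }G_w .
\]

\begin{thm}\label{rec}
At every RM point one has the congruence modulo $\cO$
\[
\sL(\psi)\equiv\beta\Bigl(\tilde c(u_{v^\sigma})-\psi(u_v)^{-1}\tilde b(u_v)\Bigr)+\sum_{w\in S,\ w\nmid p}\beta_w\gamma_w\bigl(\psi(u_w)^{-1}-1\bigr).
\]
In particular $e=2$ if the right-hand side does not lie in $\cO$.
\end{thm}

\begin{proof}
The cocycle relations give
\begin{equation}\label{cob}
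\begin{aligned}
\partial c(g,h)&=\bigl(\psi(g)^{-1}-1\bigr)c(h),\\
\partial(\psi^{-1}\tilde b)(g,h)&=\psi(g)^{-1}\tilde b(g)\bigl(\psi(h)^{-1}-1\bigr),
\end{aligned}
\end{equation}
and the same identities hold for $\tilde c$ and $b$. So the function $\tilde a=a-\beta c+\beta\psi^{-1}\tilde b$ satisfies
\[
\partial\tilde a(g,h)=\psi(g)^{-1}\tilde b(g)\tilde c(h)\in\cO .
\]
Thus $\tilde a$ induces a character $G_{F,S}\to E/\cO$ of finite order. Artin reciprocity for the principal id\`ele $u$ gives
\[
\sum_{w\in S}\tilde a(u_w)\in\cO .
\]
It remains to compute the terms. On $G_v$ we have $c=0$, so
\[
\tilde a(u_v)=\sL(\psi)+\beta\psi(u_v)^{-1}\tilde b(u_v).
\]
On $G_{v^\sigma}$ we have $b=0$, so $\tilde a=a-\beta\tilde c$ and $\tilde a(u_{v^\sigma})=-\beta\tilde c(u_{v^\sigma})$. For $w\in S$ not above $p$, the function $\tilde a+\beta_w\tilde c$ is a homomorphism $G_w\to E$ by \eqref{cob}. It therefore vanishes on $I_w$, and
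\[
\tilde a(u_w)=-\beta_w\gamma_w\bigl(\psi(u_w)^{-1}-1\bigr).
\]
Adding these values proves the congruence. The last assertion follows from Proposition \ref{weight}.
\end{proof}

\section{Infinite families with $e=2$}

\subsection{Biquadratic fields at $p=2$}
Let $p=2$ and $H=F(\sqrt{-m})$, with $m$ a positive integer. Scale $b$ so that $b(G_H)=\Z_2$. Since $G_F=G_HG_{v^\sigma}$ and $b$ vanishes on $G_{v^\sigma}$, all values of $b$ lie in $\Z_2$. We can thus take $\beta=0$ in Theorem \ref{rec}.

Modulo $2$, the cocycle $b$ is the Kummer character of a non-square $\delta\in F^\times$, and $c$ is that of $\delta^\sigma$. The element $\delta$ is a square at $v^\sigma$ and has even valuation outside $S$. For $w\in S$ not above $2$ we have $2\beta_w\in\Z_2$, and the class of $\delta$ in $F_w^\times/F_w^{\times2}$ is $1$ or $-m$ according as $2\beta_w$ is even or odd. The same holds for $2\gamma_w$ and $\delta^\sigma$. Theorem \ref{rec} becomes
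\begin{equation}\label{count}
2\sL(\psi)\equiv\#\bigl\{w\in S:\ w\nmid2,\ \psi(u_w)=-1,\ \delta\notin F_w^{\times2},\ \delta^\sigma\notin F_w^{\times2}\bigr\}\pmod 2 .
\end{equation}

If $F=\Q(\sqrt\ell)$ with $\ell\equiv1\pmod8$ prime, the class number of $F$ is odd and $u$ has norm $-1$. For a suitable odd $k\geq3$, the ideal $v^k$ then has generators $\pi_+$ and $\pi_-=u\pi_+$ of norms $2^k$ and $-2^k$. The next lemma is a form of classical results on the quartic character of $2$.

\begin{lemma}\label{quartic}
Modulo $(v^\sigma)^3$, one has $\pi_+\equiv\pm1$ if and only if $\ell\equiv1\pmod{16}$, and $\pi_-\equiv\pm1$ if and only if $(2/\ell)_4=1$.
\end{lemma}

\begin{proof}
Write $\pi_\pm=(t+y\sqrt\ell)/2$, so that $t^2-\ell y^2=\pm2^{k+2}$. The conjugate of $\pi_\pm$ lies in $(v^\sigma)^3$, so $\pi_\pm\equiv t\pmod{(v^\sigma)^3}$. In particular $t$ and $y$ are odd.

For $\pi_+$, the equation shows that $2$ is a square modulo $y$. Hence $y\equiv\pm1\pmod8$ and $t^2\equiv\ell\pmod{16}$, which is the first claim. For $\pi_-$, it shows that $2\ell$ is an invertible square modulo $t$, and that $t^2\equiv-2^{k+2}\pmod\ell$. Quadratic reciprocity gives
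\[
(2/|t|)=(\ell/|t|)=(t/\ell)=(2/\ell)_4 .\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{two}}
We begin with (iii). The prime $q$ is inert in $F$, and the places of $S$ not above $2$ are $q$ and the real places. As the class number is odd, $\delta$ lies in $\langle-1,q,u,\pi_+\rangle$ modulo squares. Its norm is a square in $\Q_q$, because $\delta$ is $1$ or $-m$ in $F_q^\times/F_q^{\times2}$. Since $(-1/q)=(2/q)=-1$, this forces $\delta\in\langle-1,q,\pi_-\rangle$.

Now $\delta$ is non-trivial and is a square at $v^\sigma$, while $\pi_-\equiv\pm3$ modulo $(v^\sigma)^3$ by Lemma \ref{quartic}. So $\delta=\pm q\pi_-$ modulo squares. This has negative norm, so no real place is counted in \eqref{count}. The place $q$ is counted, because $\delta$ and $\delta^\sigma$ have odd valuation there and
\[
\psi(u_q)=(\mathrm N_{F/\Q}u/q)=-1 .
\]
Hence $2\sL(\psi)$ is odd and $e=2$.

In cases (i) and (ii) we have $m=2$ and $m=1$ respectively, and $S$ consists of the places above $2\infty$. We repeat the argument of Theorem \ref{rec} with another integral cocycle in place of $c$. Let $K=\Q(\sqrt{-m})$ and take $\sigma\in G_K$. Write $\Gal(K_\infty/\Q)=\Z_2\rtimes\langle j\rangle$ with $j$ a complex conjugation, and let $\eta:G_\Q\to\Z_2$ be the cocycle given by the first coordinate. Modulo $2$ it is a non-trivial even character unramified outside $2$, hence the Kummer character of $2$. As in \S4.3, its restriction to $G_H$ is a multiple of $b+c$. Thus
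\[
\eta=x(b+c)+z(\psi-1)\quad\text{on }G_F,\qquad x\in\Q_2^\times,\ z\in\Q_2 .
\]
Put $\alpha=x(a+\frac12b^2)+z\psi b$. From \eqref{cob} and $\partial(b^2)(g,h)=2\psi(g)b(g)b(h)$ we get
\[
\partial\alpha(g,h)=\psi(g)b(g)\eta(h)\in\Z_2 .
\]
Artin reciprocity gives $\sum_{w\in S}\alpha(u_w)\in\Z_2$. For any complex conjugation $j'$ we have $2\alpha(j')=b(j')\eta(j')\in2\Z_2$, so the real places contribute integers. Also $\alpha(u_{v^\sigma})=0$. If $\psi(u_v)=-1$, then $\eta(u_v)=xb(u_v)-2z$, and so
\[
x\sL(\psi)+\tfrac12\,b(u_v)\eta(u_v)=\alpha(u_v)\in\Z_2 .
\]
In terms of Hilbert symbols at $v$, we conclude that $e=2$ provided that
\begin{equation}\label{hilb}
(-m,u)_v=(2,u)_v=(\delta,u)_v=-1 .
\end{equation}

In case (i), choose the sign of $u$ so that $u\equiv5\pmod{v^3}$. Then \eqref{hilb} holds as soon as $\delta$ has odd valuation at $v$. If that valuation were even, $\delta$ would be one of $-1,u,-u$ modulo squares, because the class number is odd. None of these is a square at $v^\sigma$, since $u=\pm1/u^\sigma\equiv\pm5\pmod{(v^\sigma)^3}$. So $e=2$.

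We check that the fields listed in (i) satisfy its hypothesis. The class number of $\Q(\sqrt{qq'})$ is odd by genus theory. So the prime above $q$ has a generator $\xi$, and $-\xi^2/q$ is a unit congruent to $5$ modulo $v^3$. For $\Q(\sqrt\ell)$, apply Lemma \ref{quartic} to $u=\pi_-/\pi_+$.

In case (ii), Lemma \ref{quartic} gives $\pi_+\equiv\pm1$ and $u\equiv\pm3$ modulo $(v^\sigma)^3$. Since $\delta\in\langle-1,u,\pi_+\rangle$ is non-trivial and is a square at $v^\sigma$, we get $\delta=\pm\pi_+$ modulo squares. As $\delta^\sigma$ is a square at $v$, the class of $\delta$ in $F_v^\times/F_v^{\times2}$ is that of its norm, namely $2$. Choose the sign of $u$ so that $u\equiv3\pmod{v^3}$. Then \eqref{hilb} reads $(-1,3)_2=(2,3)_2=-1$, which is true. \qed

\subsection{Odd primes}

\subsection*{Proof of Theorem \ref{odd}}
Write $\psi=\psi_0\chi$ and $H_0=KK'$, and let $\mathbb F$ be the residue field of $\cO$. The prime $p$ splits completely in $H_0$, so $\psi$ is unramified at $v$ and $v^\sigma$. The $\cO$-module $\rH^1(G_{F,S},\cO(\psi))$ is finitely generated. We can therefore scale $b$ and choose $\beta$ so that $\tilde b$ is integral and has non-zero class in $\rH^1(G_F,\mathbb F(\psi_0))$. Since $p$ is odd, $\tilde b$ reduces on $G_{H_0}$ to a non-zero $\psi_0$-equivariant homomorphism $\bar b:G_{H_0}\to\mathbb F$.

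For $w\in S$ not above $p$, the character $\psi_0$ is non-trivial on $G_w$ by the hypothesis on $\chi$. So $\psi(g)-1$ is a unit for some $g\in G_w$, and $\beta_w,\gamma_w\in\cO$. In particular $\bar b$ vanishes on $G_w\cap G_{H_0}$. It also vanishes on $I_{v^\sigma}$, so it is unramified outside $v$.

The element $\sigma^{-1}u_{v^\sigma}\sigma\in I_v$ lifts the Artin symbol of $u^\sigma=\pm u^{-1}$, and $\sigma^2\in G_{H_0}$. Hence $\tilde c(u_{v^\sigma})$ reduces to $-\bar b(u_v)$. Theorem \ref{rec} now gives
\[
\sL(\psi)\equiv\beta\theta\pmod\cO,\qquad\text{where $\theta\in\cO$ reduces to }-2\bar b(u_v).
\]
Moreover $\tilde b(\Frob_{v^\sigma})=\beta(\chi(\Frob_{v^\sigma})-1)$, and the second factor is not a unit. So $\beta\notin\cO$ as soon as $\bar b(\Frob_{v^\sigma})\ne0$. It is thus enough to prove that
\begin{equation}\label{need}
\bar b(u_v)\ne0\quad\text{and}\quad\bar b(\Frob_{v^\sigma})\ne0 .
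\end{equation}

Decompose $\bar b$ under $\Gal(H_0/\Q)$. This gives $\bar b=\eta+\eta'$, where $\eta:G_K\to\mathbb F$ and $\eta':G_{K'}\to\mathbb F$ are homomorphisms unramified outside $p$ on which complex conjugation acts by $-1$. View their local components at the places induced by $\iota_p$ as characters $\eta_p,\eta'_p$ of $\Q_p^\times$. On $\Z_p^\times$ they equal $x\,p^{-1}\log_p$ and $x'p^{-1}\log_p$, for some $x,x'\in\mathbb F$. We have $(x,x')\ne(0,0)$ because $p\nmid h_Kh_{K'}$. Reciprocity for $\pi_K$, whose conjugate is $p^{h_K}/\pi_K$, gives $h_K\eta_p(p)=2\eta_p(\pi_K)$, and likewise for $K'$. Thus
\[
\eta_p(p)=2x\,(\lambda_K/p),\qquad\eta'_p(p)=2x'(\lambda_{K'}/p).
\]
The local component of $\bar b$ is $\eta_p+\eta'_p$ on $G_v$ and $\pm(\eta_p-\eta'_p)$ on $G_{v^\sigma}$. The latter is unramified, so $x=x'\neq0$. Therefore
\[
\bar b(u_v)=2x\,\frac{\log_p\iota_p(u)}p,\qquad\bar b(\Frob_{v^\sigma})=\pm2x\,\frac{\lambda_K-\lambda_{K'}}p ,
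\]
and \eqref{need} follows from the hypotheses.

It remains to produce infinitely many $\chi$. Let $\varpi$ generate a positive power of $v$ whose exponent is the order of the class of $v$. Then $u$ and $\varpi/\varpi^\sigma$ are multiplicatively independent modulo $p$-th powers. Indeed, a relation involving $\varpi/\varpi^\sigma$ would make the order $r$ of $v$ divisible by $p$ and $v^{2r/p}$ principal, which is impossible as $p$ is odd.

The field $H_0$ is linearly disjoint over $F$ from $F(\mu_p,u^{1/p},(\varpi/\varpi^\sigma)^{1/p})$, whose only quadratic subextension is ramified at $p$. By Chebotarev's theorem there are infinitely many primes $\mathfrak l$ of $F$, of prime norm $\ell\equiv1\pmod p$ and inert in $H_0$, modulo which $u$ is a $p$-th power and $\varpi/\varpi^\sigma$ is not. The $p$-th power residue symbol of $y/y^\sigma$ at $\mathfrak l$ is then a character of the principal ideals $(y)$ prime to $\ell$. It extends to a ring class character $\chi$ of $p$-power order and conductor $\ell$, with $\chi(\Frob_v)\ne1$. The character $\psi_0\chi$ comes from an RM point of the required kind. \qed

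\subsection{Two numerical instances}
The hypotheses of Theorem \ref{odd} hold in the following cases, where $h_K=h_{K'}=1$.

For $p=3$, take $K=\Q(\sqrt{-2})$ and $K'=\Q(\sqrt{-11})$. Then $u=197+42\sqrt{22}$, and $u+1$ has valuation $1$. The unit roots of $X^2-2X+3$ and $X^2-X+3$ are $5$ and $7$ modulo $9$. So $\lambda_K\equiv3$ and $\lambda_{K'}\equiv6\pmod9$.

For $p=5$, take $K=\Q(\sqrt{-1})$ and $K'=\Q(\sqrt{-11})$. Then $u=10+3\sqrt{11}$, and $u^2+1=20u$ has valuation $1$. The unit roots of $X^2-4X+5$ and $X^2-3X+5$ are $9$ and $18$ modulo $25$, with squares $6$ and $-1$. So $\lambda_K\not\equiv0$ and $\lambda_{K'}\equiv0\pmod{25}$.

\end{document}
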